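\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\title{Commuting pairs and normal homogeneous Finsler spaces of positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Deng proved, by a case by case study of root systems, that a coset space $G/H$ admits a positively curved normal homogeneous Finsler metric if and only if it admits a Riemannian one. We give a short proof which uses no root systems and has no cases. The Legendre transform of the bi-invariant norm turns a commuting pair in $\h^\perp$ into a nonzero parallel Jacobi field, and hence into a flag of zero curvature. The Finslerian classification is thus a corollary of the Riemannian classification of Berger and Wilking. We also show that on the spaces so obtained every normal homogeneous Finsler metric is positively curved.
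\end{abstract}

\section{Introduction}
The purpose of this paper is to give a direct proof of the theorem of Xu and Deng \cite{XD} on normal homogeneous Finsler spaces of positive flag curvature. The Riemannian spaces of this kind were determined by Berger \cite{Be}, apart from one example added by Wilking \cite{Wi}. See \cite{WZ} for a modern treatment, and \cite{DX} for a survey of the Finslerian theory.

Let $G$ be a connected Lie group with a bi-invariant metric, and $H$ a closed subgroup. We always assume that $\dim G/H\geq 2$. An $\Ad(G)$-invariant inner product on the Lie algebra $\g$ gives an orthogonal decomposition
$$\g=\h+\m,$$
and its restriction to $\m$ defines a normal homogeneous Riemannian metric on $G/H$. This metric has positive curvature exactly when $\m$ contains no {\it commuting pair}, by which we mean two linearly independent vectors $X,Y$ with $[X,Y]=0$. Following \cite{XD}, a Finsler metric on $G/H$ is called {\it normal homogeneous} if $G\to G/H$ is an isometric submersion \cite{AD} for some bi-invariant Finsler metric on $G$. The classification reads as follows.

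\begin{theorem}\label{main1}
The coset space $G/H$ admits a normal homogeneous Finsler metric of positive flag curvature if and only if it is equivalent (see Section 4.1) to one of the following.
\begin{description}
\item{\rm (1)} The symmetric spaces $\SO(n+1)/\SO(n)$, $\SU(n+1)/\mathrm{S}(\U(n)\times\U(1))$ and $\Sp(n+1)/\Sp(n)\Sp(1)$ with $n\geq2$, and $\mathrm{F}_4/\Spin(9)$.
\item{\rm (2)} The spheres $\SU(n+1)/\SU(n)$, $\U(n+1)/\U(n)$, $\Sp(n+1)/\Sp(n)$, $\Sp(n+1)\U(1)/\Sp(n)\U(1)$, $\Sp(n+1)\Sp(1)/\Sp(n)\Sp(1)$, $\mathrm{G}_2/\SU(3)$, $\Spin(7)/\mathrm{G}_2$ and $\Spin(9)/\Spin(7)$, and the complex projective spaces $\Sp(n+1)/\Sp(n)\U(1)$, with $n\geq 1$.
\item{\rm (3)} Berger's spaces $\Sp(2)/\SU(2)$ and $\SU(5)/\Sp(2)\U(1)$, and Wilking's space $(\SU(3)\times\SO(3))/\U^{\bullet}(2)$.
\end{description}
\end{theorem}

The projective spaces in (2) are left out of Theorem 1.1 in the arXiv version of \cite{XD}, to which our numbering refers. They do appear in Proposition 5.1 there, and in the list in \cite{XZ}.

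Xu and Deng obtain the list first. Their obstruction to positive curvature is the existence of a flat splitting subalgebra, and they search for one in each root system. Comparing the outcome with Berger's list, they deduce the equivalence of (1) and (3) in the next theorem. We proceed in the opposite order.

\begin{theorem}\label{main2}
For any choice of the invariant inner product on $\g$, the following are equivalent.
\begin{description}
\item{\rm (1)} Some normal homogeneous Finsler metric on $G/H$ has positive flag curvature.
\item{\rm (2)} There is no commuting pair in $\m$.
\item{\rm (3)} The normal homogeneous Riemannian metric on $G/H$ has positive sectional curvature.
\end{description}
\end{theorem}

The whole difficulty is the implication from (1) to (2). It is remarked in \cite[Section 3.3]{XD} that the authors could pass from commuting pairs to their obstruction only case by case. The extension to $\delta$-homogeneous spaces in \cite{XZ} relies on the same analysis. The curvature formula of \cite[Theorem 4.1]{XDHH}, used recently in \cite{XX}, does concern commuting pairs, but it yields zero curvature only under additional orthogonality conditions.

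Our observation is that $\m$ should be regarded as the {\it cotangent} space of $G/H$. The flat flag is then spanned by the images of $X$ and $Y$ under the inverse Legendre transform and its differential. The underlying fact, that gradients of invariant functions on $\g$ preserve commutativity, is familiar from the study of collective Hamiltonians \cite{GS,Th}. A Riemannian precedent for moving a commuting pair by the inverse of the metric is \cite[Lemma 1.1(b)]{WZ}.

Our proof of Theorem \ref{main2} uses only textbook Finsler geometry. To deduce the list in Theorem \ref{main1} we quote the Riemannian theorem of Berger and Wilking, which we do not reprove. No result of \cite{XD} is used.

The method also strengthens the remaining theorem of \cite{XD}, in which non-Riemannian examples of positive curvature are produced by small perturbations.

\begin{theorem}\label{main3}
On each space in Theorem \ref{main1}, every normal homogeneous Finsler metric has positive flag curvature. These metrics are all Riemannian for the spaces in {\rm (1)} and for $\SU(2)/\SU(1)$, $\mathrm{G}_2/\SU(3)$ and $\Spin(7)/\mathrm{G}_2$. Each of the remaining spaces admits non-Riemannian ones.
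\end{theorem}

Section 2 fixes the notation. Section 3 constructs the flat flag, and Section 4 deduces Theorems \ref{main1} and \ref{main2}. Section 5, which is not needed for these two theorems, proves Theorem \ref{main3}.

\section{Preliminaries}
The facts in the first two subsections can be found in \cite{BCS,Sh}.

\subsection{Minkowski norms and the Legendre transform}
A {\it Minkowski norm} $F$ on a Euclidean space $(E,\langle\cdot,\cdot\rangle)$ is positively homogeneous of degree one, is positive and smooth on $E\backslash\{0\}$, and has the property that the Hessian $\langle\cdot,\cdot\rangle_y$ of $\frac12F^2$ is positive definite at each $y\neq0$. We do not assume that $F(-y)=F(y)$.

The {\it Legendre transform} $\ell=\mathrm{grad}(\frac12F^2)$ is a diffeomorphism of $E\backslash\{0\}$, positively homogeneous of degree one, and
$\langle d\ell_y(u),v\rangle=\langle u,v\rangle_y$.
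Therefore its inverse $\psi=\ell^{-1}$ satisfies
\begin{equation}\label{psi}
d\psi_x(x)=\psi(x),\qquad \langle d\psi_x(z),z\rangle>0\quad\mbox{for } x,z\neq0.
\end{equation}
The dual norm $F^*(x)=\max\{\langle x,y\rangle\,|\,F(y)\leq1\}$ is again a Minkowski norm, and $F^{**}=F$. One of $F$, $F^*$ is Euclidean if and only if the other is.

\subsection{Jacobi fields and flag curvature}
Let $(M,F)$ be a Finsler space. Its geodesics, always of nonzero constant speed, are the solutions of the Euler--Lagrange equations of $\frac12F^2$. Along a geodesic $c(t)$ there is a linear covariant derivative $D$, with $D(fJ)=f'J+fDJ$. The variation field of any smooth family of geodesics through $c$ is a {\it Jacobi field}, that is, it satisfies
\begin{equation}\label{jacobi}
D^2J+R_{\dot c}J=0,
\end{equation}
where $R_y$ is the Riemann curvature. Isometries preserve $D$ and $R$. For linearly independent $y,v\in T_xM$, the {\it flag curvature} is
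$$K(x,y,y\wedge v)=\frac{\langle R_yv,v\rangle_y}{\langle y,y\rangle_y\langle v,v\rangle_y-\langle y,v\rangle_y^2}.$$

\subsection{Normal homogeneous metrics}
A bi-invariant Finsler metric on $G$ amounts to an $\Ad(G)$-invariant Minkowski norm $\bar F$ on $\g$. Then $\Ad(G)$ is bounded, so $\g$ also has an invariant inner product $\langle\cdot,\cdot\rangle$. We fix an arbitrary one and put $\m=\h^\perp$. From now on $\ell$ and $\psi$ denote the Legendre transform of $\bar F$ and its inverse. Both commute with $\Ad(G)$.

Let $M=G/H$ and $o=eH$. For $Z\in\g$, let $\tilde Z$ be the vector field on $M$ with flow $\exp(tZ)$, and put $\pi(Z)=\tilde Z(o)$, so that $\ker\pi=\h$. The normal homogeneous metric induced by $\bar F$ is
\begin{equation}\label{normal}
F(y)=\min\{\bar F(Z)\,|\,\tilde Z(x)=y\},\qquad y\in T_xM.
\end{equation}
At $x=o$ this is the definition of an isometric submersion, and at other points it follows from the invariance of $F$ and $\bar F$. The map $\pi$ sends the unit ball of $\bar F$ onto that of $F$. So, with $T_o^*M$ identified with $\m$,
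\begin{equation}\label{dual}
F^*=\bar F^*|_{\m}.
\end{equation}
In particular $F$ is a smooth Finsler metric. When $\bar F$ is the Euclidean norm $|\cdot|$, orthonormal vectors $X,Y\in\m$ span a plane whose sectional curvature is given by the classical formula \cite{Be}
\begin{equation}\label{riem}
\tfrac14|[X,Y]_{\m}|^2+|[X,Y]_{\h}|^2.
\end{equation}

\section{Commuting pairs and vanishing of flag curvature}
Let $F$ be the normal homogeneous metric induced by $\bar F$. We need two simple lemmas.

\begin{lemma}\label{commute}
Let $f$ be $\psi$ or $\ell$. If $A,B\in\g\backslash\{0\}$ commute, then so do $f(A)$ and $f(B)$.
\end{lemma}
\begin{proof}
If $Z$ commutes with $U\neq0$, then $\Ad(\exp tZ)$ fixes $U$, hence fixes $f(U)$, and so $Z$ commutes with $f(U)$. Apply this first to $(Z,U)=(A,B)$, and then to $(Z,U)=(f(B),A)$.
\end{proof}

The second lemma is the known description of the geodesics as projections of horizontal one-parameter subgroups \cite{AD,XD}. We give a direct proof, using a Killing field of maximal length as in \cite[Section 3.2]{XZ}.

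\begin{lemma}\label{geodesic}
Let $X\in\m\backslash\{0\}$ and $V=\psi(X)$. Then $F(\pi V)=\bar F(V)$, and $\exp(tV)\cdot o$ is a geodesic.
\end{lemma}
\begin{proof}
The gradient of the convex function $\frac12\bar F^2$ at $V$ is $X$, which is orthogonal to $\h$. Hence $V$ minimizes $\bar F$ on $V+\h$, and (\ref{normal}) gives
$$F(\tilde V(o))=\bar F(V)\geq F(\tilde V(x))\quad\mbox{for all }x\in M.$$
In particular $\tilde V(o)\neq0$. Take coordinates centered at $o$ with $\tilde V=\partial_{x^1}$. Since the flow of $\tilde V$ is isometric, $L(x,y)=\frac12F^2(x,y)$ does not depend on $x^1$. The Euler--Lagrange equations for the curve $te_1$ therefore reduce to $L_{x^i}(0,e_1)=0$. These hold because $L(x,e_1)$ is maximal at $x=0$. Thus the orbit is a geodesic near $t=0$, and by translation for all $t$.
\end{proof}

\begin{proposition}\label{flat}
Let $X,Y$ be a commuting pair in $\m$, and put $V=\psi(X)$ and $W=d\psi_X(Y)$. Then $\pi V$ and $\pi W$ are linearly independent, and
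$$K(o,\pi V,\pi V\wedge\pi W)=0.$$
\end{proposition}
\begin{proof}
If $(a,b)\neq(0,0)$, then $Z=aX+bY$ is a nonzero vector of $\m$. By (\ref{psi}),
$$\langle aV+bW,Z\rangle=\langle d\psi_X(Z),Z\rangle>0,$$
so $aV+bW\notin\h$. This proves the linear independence.

Put $V_s=\psi(X+sY)$. By Lemma \ref{geodesic}, each $c_s(t)=\exp(tV_s)\cdot o$ is a geodesic. Let $c=c_0$ and $J(t)=\tilde W(c(t))$. By Lemma \ref{commute}, $V_s$ commutes with $V_0=V$, so
$$c_s(t)=\exp\big(t(V_s-V)\big)\cdot c(t).$$
The variation field of this family at $s=0$ is $tJ$. On the other hand, $J$ is the variation field of the family of geodesics $\exp(sW)\cdot c(t)$. So $J$ and $tJ$ both satisfy (\ref{jacobi}), and
$$0=D^2(tJ)+R_{\dot c}(tJ)=2DJ+t\,(D^2J+R_{\dot c}J)=2DJ.$$
Thus $J$ is parallel, and (\ref{jacobi}) becomes $R_{\dot c}J=0$. At $t=0$ this says that $R_{\pi V}(\pi W)=0$.
\end{proof}

\section{Classification of positively curved normal homogeneous spaces}

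\subsection{Equivalence and the Riemannian classification}
Two coset spaces are {\it equivalent} if their pairs $(\g,\h)$ become isomorphic when each is divided by the largest ideal of $\g$ contained in $\h$. This is the relation on coset spaces generated by coverings, isomorphisms and cancellation of common factors, as in \cite[Section 4.1]{XD}. Since $\m$ lies in the complementary ideal, the cancellation does not affect commuting pairs in $\m$.

\begin{theorem}\label{berger}
{\rm (Berger \cite{Be}, Wilking \cite{Wi}; see also \cite[Tables A and B]{WZ})}\quad
Let $G$ be a compact connected Lie group. Then $G/H$ admits a normal homogeneous Riemannian metric of positive sectional curvature if and only if it is equivalent to a space listed in Theorem \ref{main1}.
\end{theorem}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
In Theorem \ref{main2}, (1) implies (2) by Proposition \ref{flat}, (2) implies (3) by (\ref{riem}), and (3) is a special case of (1). This proves Theorem \ref{main2}. It also shows that (2) does not depend on the inner product, and so depends only on the equivalence class of $G/H$.

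For compact $G$, Theorem \ref{main1} now follows from Theorem \ref{berger}. So does its ``if'' part for arbitrary $G$.

Finally, suppose that $G$ is not assumed to be compact and that (1)--(3) hold. We may divide $G$ by the kernel of its action, and it suffices to show that $G$ is then compact. By the Bonnet--Myers theorem, $M$ is compact. Hence the closure $\hat G$ of $G$ in the isometry group of the Riemannian metric in (3) is compact, and we write $M=\hat G/\hat H$. As $G$ is dense in $\hat G$, its Lie algebra $\g$ is an ideal containing $[\hat\g,\hat\g]$.

Choose an invariant inner product on $\hat\g$, and use its restriction on $\g$. The orthogonal projection $\hat\g\to\g$ is a Lie algebra homomorphism. It maps $\hat\m=\hat\h^\perp$ into $\m$ because $\h\subset\hat\h$, and it is injective on $\hat\m$ because $\hat\g=\g+\hat\h$. So $\hat\m$ contains no commuting pair. By the compact case and effectiveness, $(\hat\g,\hat\h)$ is one of the listed pairs, so the center of $\hat\g$ has dimension at most one. Thus $\g$ is $\hat\g$ or $[\hat\g,\hat\g]$. In both cases $G$ is closed in $\hat G$, hence compact. This completes the proof of Theorem \ref{main1}.

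\section{Proof of Theorem \ref{main3}}

\subsection{A flag curvature formula}
The family of geodesics used in Proposition \ref{flat} determines the curvature even when $X$ and $Y$ do not commute. We use a moving frame in which the Jacobi equation has constant coefficients, as is usual for naturally reductive Riemannian spaces \cite{Zi}. For curvature formulas for general Finsler submersions, see \cite{AD,HJ}.

Fix $X\in\m\backslash\{0\}$ and put $V=\psi(X)$. Let $\langle\cdot,\cdot\rangle_V$ be the Hessian of $\frac12\bar F^2$ at $V$, and $\|\cdot\|$ its norm. Since $\langle d\psi_X(Y),Z\rangle_V=\langle Y,Z\rangle$, the orthogonal complement of $\h$ for $\langle\cdot,\cdot\rangle_V$ is $\n=d\psi_X(\m)$. Let $p:\g\to\n$ be the projection along $\h$.

\begin{proposition}\label{formula}
If $Y\in\m$ is linearly independent of $X$ and $W=d\psi_X(Y)$, then
$$K(o,\pi V,\pi V\wedge\pi W)=\frac{\|[V,W]\|^2-\frac34\|p[V,W]\|^2}{\|V\|^2\|W\|^2-\langle V,W\rangle_V^2}.$$
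Every flag at $o$ is of this form.
\end{proposition}
\begin{proof}
Given $y\in T_oM\backslash\{0\}$, the minimum point of $\bar F$ on $\pi^{-1}(y)$ has its Legendre transform in $\m$. Also $\pi:\n\to T_oM$ is bijective. This proves the last statement.

The function $\bar F^2-F^2\circ\pi$ is non-negative. By Lemma \ref{geodesic} it vanishes on $\psi(\m\backslash\{0\})$, whose tangent space at $V$ is $\n$. Hence its Hessian at $V$ vanishes on $\n$, that is, $\pi:(\n,\langle\cdot,\cdot\rangle_V)\to(T_oM,\langle\cdot,\cdot\rangle_{\pi V})$ is an isometry.

Write vector fields along $c(t)=\exp(tV)\cdot o$ as $(\exp tV)_*\,\pi j(t)$ with $j(t)\in\n$. The isometries $\exp(tV)$ translate $c$, so (\ref{jacobi}) takes the form
\begin{equation}\label{constant}
\Big(\frac{d}{dt}+N\Big)^2j+Rj=0,
\end{equation}
where $N,R\in\mathrm{End}(\n)$ are constant and $R$ corresponds to $R_{\pi V}$. Put $B=\mathrm{ad}(V)$. For any $Y\in\m$ and $W=d\psi_X(Y)$, the formula for the differential of $\exp$ shows that the family of geodesics $\exp(t\psi(X+sY))\cdot o$ has the variation field
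$$j(t)=p\int_0^te^{-\tau B}W\,d\tau .$$
Evaluating (\ref{constant}) at $t=0$ gives $2NW=pBW$. Since $W\in\n$ is arbitrary, $N=\frac12pB|_{\n}$. Differentiating (\ref{constant}) at $t=0$ then gives
$$RW=-pB^2W+2NpBW-N^2W=-pB^2W+\tfrac34(pB)^2W.$$
Finally, $B$ is skew-symmetric for $\langle\cdot,\cdot\rangle_V$, because $e^{tB}$ preserves $\bar F$ and fixes $V$. Hence $\langle RW,W\rangle_V=\|BW\|^2-\frac34\|pBW\|^2$.
\end{proof}

The numerator is at least $\frac14\|[V,W]\|^2$. If $[V,W]=0$, then $\ell(V+sW)$ commutes with $\ell(V)=X$ by Lemma \ref{commute}, and differentiation at $s=0$ gives $[X,Y]=0$. So if $\m$ contains no commuting pair, all flag curvatures are positive, whatever $\bar F$ is. This proves the first statement of Theorem \ref{main3}.

\subsection{Non-Riemannian metrics}
Take $G/H$ as presented in Theorem \ref{main1}, so that $G$ is compact and $\h$ contains no nonzero ideal of $\g$. Let $\mathcal S$ be the Euclidean unit sphere of $\m$. We use the following condition from \cite[Section 7]{XD}, and the perturbation argument given there, applied to the dual norm.

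\medskip
\noindent\textbf{Condition (R).} All points of $\mathcal S$ are conjugate under $\Ad(G)$.

\medskip
If (R) holds, then $\bar F^*$ is constant on $\mathcal S$, and $F$ is Riemannian by (\ref{dual}). If (R) fails, take non-conjugate $X_1,X_2\in\mathcal S$. Averaging a bump function gives a smooth invariant function $\phi$ on the unit sphere of $\g$ which vanishes near $X_1$ and is positive at $X_2$. For small $\varepsilon>0$, the function $|X|(1+\varepsilon\phi(X/|X|))$ is an invariant Minkowski norm, so it equals $\bar F^*$ for some $\bar F$. On $\m$ its square agrees with $|X|^2$ near $X_1$ but not at $X_2$, and hence is not a quadratic form. By (\ref{dual}), $F$ is not Riemannian.

Condition (R) holds for the spaces in (1), for $\mathrm{G}_2/\SU(3)$ and for $\Spin(7)/\mathrm{G}_2$, since $H$ is transitive on $\mathcal S$. It also holds for $\SU(2)/\SU(1)$. We show that it holds for no other space in the list.

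Assume (R). For $X\in\m\backslash\{0\}$, let $\g_X$ and $\h_X$ be its centralizers in $\g$ and $\h$. Comparing the tangent spaces of $\mathcal S$ and of the adjoint orbit, we get $\m\cap X^\perp\subset[\g,X]=\g_X^\perp$. Therefore
\begin{equation}\label{centralizer}
\g_X=\mathbb{R}X\oplus\h_X,
\end{equation}
and $\dim\h_X$ is independent of $X$.

Suppose that $\m=\m_1\oplus\m_2$ is a nontrivial $\h$-invariant splitting. For nonzero $X_i\in\m_i$ we have $\h_{X_1+X_2}=\h_{X_1}\cap\h_{X_2}$, so $\h_{X_1}=\h_{X_2}$ by the equality of dimensions. This common subalgebra is then the kernel of the action of $\h$ on $\m$. It is an ideal of $\g$, and hence zero. By (\ref{centralizer}), $\g$ has rank one, and the space is $\SU(2)/\SU(1)$.

Such a splitting exists whenever some subalgebra lies strictly between $\h$ and $\g$. This is so for all the remaining spaces except $\Sp(2)/\SU(2)$. In (2) the subalgebra comes from the fibration over a projective space, or over $S^8$. In (3) it is the Lie algebra of $\mathrm{S}(\U(4)\times\U(1))$ or of $\U(2)\times\SO(3)$.

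For $\Sp(2)/\SU(2)$ the rank of $\g$ is two, so (\ref{centralizer}) forces $\h_X\neq0$ for every $X\in\m\backslash\{0\}$. But $\m$ is the $7$-dimensional irreducible representation of $\SU(2)$. The vectors with $\h_X\neq0$ are those conjugate under $H$ into the zero weight line, and they form a set of dimension $3$. This contradiction completes the proof of Theorem \ref{main3}.

\begin{remark}
{\rm Propositions \ref{flat} and \ref{formula} apply to any normal homogeneous Finsler space. They show that $(X,Y)\mapsto(\pi\psi(X),\pi\,d\psi_X(Y))$ is a bijection from the commuting pairs in $\m$ onto the pairs $(y,v)$ at $o$ which span a flag of zero curvature with pole $y$. So changing the bi-invariant norm moves the flat flags, but neither creates nor destroys any.}
\end{remark}

\end{document}
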